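\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\cL{{\mathcal L}}
\def\cH{{\mathcal H}}
\def\cP{{\mathcal P}}
\def\cE{{\mathcal E}}
\def\cO{{\mathcal O}}
\def\diam{\operatorname{diam}}
\def\Dom{\operatorname{Dom}}
\newcommand{\cf}{{\it cf.\/}\ }

\begin{document}

\title{Cylinders, variances, and the dynamical spectral triple\\
of a Schottky group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In their study of the fiber at infinity of an arithmetic surface,
Consani and Marcolli attached a spectral triple to the action of a
Schottky group on its limit set, assuming that this set has Hausdorff
dimension less than one. We give a short proof of their theorem. The
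quadratic form of the grading operator is the sum of the variances of
a function over all cylinders of the limit set. A generator of the
group carries every cylinder but one to a cylinder, and it almost
preserves each variance. This bounds the commutators without
approximating the generators and without Poincar\'e series. The
argument applies to every Schottky group of rank $g\geq 2$, so the
assumption on the dimension can be dropped.
\end{abstract}

\section{Introduction.}

This paper gives an elementary proof of the existence of the dynamical
spectral triple at arithmetic infinity, Theorem 6.6 of \cite{CM}.

An Archimedean place of an arithmetic surface determines a compact
Riemann surface, which can be uniformized by a Schottky group
$\Gamma$. Manin \cite{Man} proposed to read the dual graph of the
missing closed fiber off the bounded geodesics in the handlebody of
$\Gamma$. These geodesics are governed by the action of $\Gamma$ on its
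limit set $\Lambda$, and that action is encoded by a Cuntz--Krieger
algebra $\cO_A$. Consani and Marcolli let $\cO_A$ act on two copies
$\cH$ of $L^2(\Lambda,\mu)$, for $\mu$ the Patterson--Sullivan measure,
and built an operator $D$ from the filtration of this space by cylinder
functions. They proved that $(\cO_A,\cH,D)$ is a spectral triple when
$\dim_H\Lambda<1$, and they recovered from it the local factor at
infinity, in the form given by Deninger \cite{Den}.

The substance of the theorem is that $D$ has bounded commutators with
the generators of $\cO_A$. The difficulty is that these generators
involve Radon--Nikodym derivatives which need not be locally constant,
so that they do not respect the filtration. In \cite[Proposition
6.5]{CM}, a generator and its adjoint are approximated by two
sequences of operators with locally constant coefficients. The
commutator is expanded into two series of errors, and a chain of
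estimates reduces these to the Poincar\'e series of $\Gamma$ at the
exponent $1$. This series converges by the results of Bowen \cite{Bo}
and the assumption on the dimension. The later accounts \cite{CM2},
\cite{Mar}, \cite[\S 2.1]{CMRV} rely on the same estimate, and we know
of no other proof. Direct arguments are available when the derivatives
are locally constant, as for actions on trees \cite[\S 2.2]{CMRV} and
for higher rank graphs \cite[\S 3]{FGJKP}, where the difficulty does
not arise.

We do not expand the commutator. We write the quadratic form of the
grading operator as a sum of non--negative terms indexed by the
nontrivial elements $w\in\Gamma$ (Lemma \ref{energy}), and we make the
substitution $w\mapsto aw$ for a generator $a$ (Proposition \ref{key}).
Comparing a term with its translate amounts to comparing two unit
vectors. The only geometric estimate needed is that the cylinders
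shrink exponentially, which we prove in Lemma \ref{shrink}. In Theorem
\ref{main} we obtain the spectral triple of \cite{CM}, with the same
representation and the same operator, for every Schottky group of rank
at least two, classical or not. Section \ref{further} contains some
complements which are not used in the proof.

Several ingredients have a history. Controlling the oscillation of the
derivatives by the diameters of the cylinders is a step taken from
\cite{CM}, where it is also pointed out that a finer estimate of these
diameters is what one needs in higher dimension. Their exponential
decay is classical, and so is the use of Harnack's inequality to make
oscillations decay. Lemma \ref{energy} identifies the grading operator
as a hierarchical Laplacian (\cf \cite{BK}). That a group acting on a
rooted tree reverses only finitely many edges at a time is the
observation behind the Fredholm module of Julg and Valette \cite{JV}.
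Finally, Gerontogiannis and Mesland \cite{GM} use quadratic forms to
bound commutators with a different operator, the logarithmic Dirichlet
Laplacian of an Ahlfors regular space, and they treat Kleinian groups
acting on their limit sets. Spectral triples on Cuntz--Krieger algebras
based on that operator are constructed in \cite{GGM}.

\subsection{Notation and classical facts}

Let $\Gamma\subset{\rm PSL}(2,\C)$ be a Schottky group with free
generators $g_1,\ldots,g_g$, where $g\geq 2$. The $2g$ elements
$g_i^{\pm1}$ are called {\em letters}, and $a,b$ always stand for
letters. We identify elements of $\Gamma$ with reduced words, and $|w|$
is the length of $w$. We use two standard facts.

First, $\Gamma$ has a marking (\cite{Mas}, \cite{Chu}): there are open
Jordan domains $U_a\subset\P^1(\C)$, with pairwise disjoint closures,
such that
\begin{equation}\label{marking}
a\left(\P^1(\C)\smallsetminus\overline{U_{a^{-1}}}\right)=U_a .
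\end{equation}
Their union contains the limit set $\Lambda$, which is the smallest
non--empty closed $\Gamma$--invariant subset of $\P^1(\C)$.

Second, $\Lambda$ carries the Patterson--Sullivan measure \cite{Sul}, a
probability measure $\mu$ such that, for $\gamma\in\Gamma$ and Borel
sets $B\subset\Lambda$,
\begin{equation}\label{PS}
\mu(\gamma B)=\int_B|\gamma'|^{\delta}\,d\mu,\qquad
\delta=\dim_H\Lambda .
\end{equation}
The derivative may be measured in the spherical metric, or in an affine
coordinate with $\infty\notin\Lambda$, with the corresponding $\mu$. In
either case $|\gamma'|$ is smooth and positive near the compact set
$\Lambda$. Thus each power of it is Lipschitz on $\Lambda$ and bounded
away from zero there.

A {\em spectral triple} for a unital ${\rm C}^*$--algebra is given by a
representation on a Hilbert space and a self--adjoint operator $D$ with
compact resolvent, such that the elements of a dense involutive
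subalgebra preserve $\Dom D$ and have bounded commutators with $D$.

\section{Cylinders and the grading operator.}

In this section we describe how a letter moves the cylinders of the
limit set and estimate their size. We then express the grading operator
in terms of them.

\subsection{The cylinders}

For a nontrivial reduced word $w=a_1\cdots a_n$ we set
$$ U_w=a_1\cdots a_{n-1}(U_{a_n}),\qquad \Lambda(w)=\Lambda\cap U_w . $$
The {\em cylinder} $\Lambda(w)$ consists of the limit points whose
coding begins with $w$. By \eqref{marking} we have
$\overline{U_{ab}}\subset U_a$ for $b\neq a^{-1}$, and
\begin{equation}\label{flip}
\Lambda(a)=a\left(\Lambda\smallsetminus\Lambda(a^{-1})\right)
=\bigsqcup_{b\neq a^{-1}}\Lambda(ab).
\end{equation}
Translating these relations, we see that $U_{wb}\subset U_w$ when $wb$
is reduced, and that the cylinders of length $n$ form a partition of
$\Lambda$, refined by those of length $n+1$. Each $\Lambda(w)$ is open
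in $\Lambda$ and contains a translate of the attracting fixed point of
$a_n$. It therefore has positive measure, since the support of $\mu$ is
closed and invariant, hence equal to $\Lambda$.

Left multiplication by $a$ either adds a first letter to $w$ or removes
one. Unless $w=a^{-1}$, the last letter survives, and the definition
gives
\begin{equation}\label{permute}
a\,\Lambda(w)=\Lambda(aw)\qquad\text{for all }
w\in\Gamma\smallsetminus\{1,a^{-1}\}.
\end{equation}

\begin{lem}\label{shrink}
There are constants $C>0$ and $0<\theta<1$ such that, in the spherical
metric, $\diam\Lambda(w)\leq C\theta^{|w|}$ for all $w\neq 1$.
\end{lem}

\noindent{\bf Proof.} After a rotation of the sphere all the
$\overline{U_a}$ lie in $\C$, and it suffices to bound the Euclidean
diameter of $U_w$. Each pair $(U_w,U_{wb})$, with $wb$ reduced, is a
M\"obius image of one of the finitely many pairs $(U_a,U_{ab})$, and
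$\overline{U_{ab}}$ is compact in $U_a$. Harnack's inequality thus
provides a single constant $M>1$ such that $u(x)\leq Mu(y)$ whenever
$u\geq 0$ is harmonic on $U_w$ and $x,y\in U_{wb}$.

Given such $x,y$, choose $|\lambda|=1$ with $\lambda(x-y)=|x-y|$, and
let $u(z)$ be ${\rm Re}(\lambda z)$ minus its infimum on $U_w$. Then
$$ |x-y|=u(x)-u(y)\leq(1-M^{-1})\,u(x)\leq(1-M^{-1})\diam U_w . $$
Hence $\diam U_{wb}\leq\theta\diam U_w$ with $\theta=1-M^{-1}$.

\noindent $\diamond$

\subsection{The grading operator}

Let $\cL=L^2(\Lambda,\mu)$. For $w\neq1$, let $\chi_w$ be the
characteristic function of $\Lambda(w)$, let $P_w$ be multiplication by
$\chi_w$, and let $e_w=\chi_w/\|\chi_w\|$. For $n\geq0$ the vectors
$e_w$ with $|w|=n+1$ are an orthonormal basis of a subspace $\cP_n$. We
write $\Pi_n$ for the orthogonal projection onto $\cP_n$, and
$\hat\Pi_n=\Pi_n-\Pi_{n-1}$, with $\Pi_{-1}=0$. The grading operator
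and its quadratic form are
$$ \Delta=\sum_{n\geq0}n\,\hat\Pi_n,\qquad
\cE(f)=\sum_{n\geq0}n\,\|\hat\Pi_nf\|^2\in[0,\infty], $$
where $\Dom\Delta$ is defined by $\sum n^2\|\hat\Pi_nf\|^2<\infty$. The
(unnormalized) {\em variance} of $f$ on $\Lambda(w)$ is
$$ V_w(f)=\|P_wf\|^2-|\langle e_w,f\rangle|^2 . $$
It satisfies $0\leq V_w(f)\leq\|f\|^2$.

\begin{lem}\label{energy}
The operator $\Delta$ is self--adjoint, has compact resolvent, and
commutes with $P_a$ for each letter $a$. For every $f\in\cL$,
\begin{equation}\label{sumvar}
\cE(f)=\sum_{w\in\Gamma\smallsetminus\{1\}}V_w(f).
\end{equation}
\end{lem}

\noindent{\bf Proof.} The $\cP_n$ increase, and by Lemma \ref{shrink}
every continuous function is a uniform limit of elements of their
union. So $\cL$ is the orthogonal sum of the finite dimensional spaces
$\hat\Pi_n\cL$, on which $\Delta$ acts by $n$. This gives the first two
claims. The projection $P_a$ preserves each $\cP_n$, so it commutes
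with each $\Pi_n$ and with $\Delta$. Finally,
$\cE(f)=\sum_{n\geq0}\|(1-\Pi_n)f\|^2$, and
$$ \|(1-\Pi_n)f\|^2=\|f\|^2-\sum_{|w|=n+1}|\langle e_w,f\rangle|^2
=\sum_{|w|=n+1}V_w(f). $$

\noindent $\diamond$

\section{The spectral triple.}

We recall the representation of the Cuntz--Krieger algebra. We then
show that a letter changes the sum \eqref{sumvar} by a bounded amount,
and deduce the theorem.

\subsection{The action of the Cuntz--Krieger algebra}

Let $A_{ab}=0$ for $b=a^{-1}$ and $A_{ab}=1$ otherwise. The algebra
$\cO_A$ of \cite{CK} is the universal unital ${\rm C}^*$--algebra on
partial isometries $s_a$ with
\begin{equation}\label{CKrel}
\sum_b s_bs_b^*=1,\qquad s_a^*s_a=\sum_bA_{ab}\,s_bs_b^* .
\end{equation}
The $s_a$ generate a dense involutive subalgebra $\cO_A^{alg}$.

By \eqref{PS} and the chain rule, the formula
\begin{equation}\label{T}
(T_{\gamma^{-1}}f)(x)=|\gamma'(x)|^{\delta/2}f(\gamma x)
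\end{equation}
defines a unitary representation of $\Gamma$ on $\cL$. Conjugation by
$T_\gamma$ takes multiplication by the characteristic function of a set
$B$ to multiplication by that of $\gamma B$. For $S_a=P_aT_a$, the
identity \eqref{flip} therefore gives
$$ S_aS_a^*=P_a,\qquad S_a^*S_a=T_a^*P_aT_a=1-P_{a^{-1}} . $$
The $S_a$ thus satisfy \eqref{CKrel}, and $s_a\mapsto S_a$ is a
representation of $\cO_A$ on $\cL$. Since $T_a=S_a+S_{a^{-1}}^*$, the
image of $\cO_A^{alg}$ is the algebra generated by the $P_a$ and the
$T_a$. This is the action of \cite[\S 6.1]{CM}. (The operator written
out as $S_i$ in the proof of Theorem 6.2 there is our $S_{g_i}^*$.)

As in \cite[\S 6.2]{CM}, we let $\cO_A$ act diagonally on
$\cH=\cL\oplus\cL$, and we take as Dirac operator
\begin{equation}\label{Dirac}
D=(\Delta+1)\oplus(-\Delta).
\end{equation}

\subsection{Bounded commutators}

\begin{prop}\label{key}
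For each letter $a$, the unitary $T_a$ preserves $\Dom\Delta$, and
$[\Delta,T_a]$ is bounded.
\end{prop}

\noindent{\bf Proof.} {\em 1. One cylinder.} Let $w\neq1,a^{-1}$, and
set $h=|a'|^{\delta/2}$. By \eqref{permute}, \eqref{T} and \eqref{PS},
the unit vector $v_w:=T_a^*e_{aw}$ is
$$ v_w=\frac{h}{m_w}\,e_w,\qquad\text{where}\quad
m_w^2=\frac{\mu(\Lambda(aw))}{\mu(\Lambda(w))}
=\frac1{\mu(\Lambda(w))}\int_{\Lambda(w)}h^2\,d\mu . $$
The number $m_w>0$ lies between the infimum and the supremum of $h$ on
$\Lambda(w)$. Let $L$ be an upper bound for ${\rm Lip}(h)/\min_\Lambda
h$, valid for all letters. By Lemma \ref{shrink},
\begin{equation}\label{close}
\|v_w-e_w\|\leq\sup_{\Lambda(w)}\frac{|h-m_w|}{m_w}
\leq L\diam\Lambda(w)\leq LC\theta^{|w|}.
\end{equation}
We have $\|P_{aw}T_af\|=\|P_wf\|$ by \eqref{permute}, and both $e_w$
and $v_w$ are unit vectors supported in $\Lambda(w)$. Hence
\begin{equation}\label{onecyl}
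V_{aw}(T_af)-V_w(f)=|\langle e_w,f\rangle|^2-|\langle v_w,f\rangle|^2
\leq 2LC\theta^{|w|}\,\|P_wf\|^2 .
\end{equation}

{\em 2. All cylinders.} The map $w\mapsto aw$ is a bijection from
$\Gamma\smallsetminus\{1,a^{-1}\}$ onto $\Gamma\smallsetminus\{a,1\}$,
and $\sum_{|w|=n}\|P_wf\|^2=\|f\|^2$ for each $n\geq1$. The terms of
\eqref{sumvar} are non--negative and may be summed in any order, so
\begin{equation}\label{almost}
\cE(T_af)=V_a(T_af)+\sum_{w\neq1,a^{-1}}V_{aw}(T_af)
\leq\cE(f)+c\,\|f\|^2,\qquad c=1+\frac{2LC\theta}{1-\theta}.
\end{equation}
For the letter $a^{-1}$ and the vector $T_af$, this reads
$\cE(f)\leq\cE(T_af)+c\|f\|^2$.

{\em 3. From the form to the operator.} It follows that $T_a$ and
$T_a^*$ preserve the dense subspace $\{\cE<\infty\}=\Dom\Delta^{1/2}$,
and that $|\cE(T_af)-\cE(f)|\leq c\|f\|^2$ on it. Write
$\cE(\varphi,f)=\langle\Delta^{1/2}\varphi,\Delta^{1/2}f\rangle$. By
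polarization there is a self--adjoint operator $R_a$, with
$\|R_a\|\leq c$, such that
$\cE(T_a\varphi,T_af)=\cE(\varphi,f)+\langle\varphi,R_af\rangle$ on
this subspace. For $\varphi,f\in\Dom\Delta$ we obtain
$$ \langle\Delta\varphi,T_af\rangle=\cE(\varphi,T_af)
=\cE(T_a^*\varphi,f)+\langle T_a^*\varphi,R_af\rangle
=\langle\varphi,T_a(\Delta+R_a)f\rangle . $$
As $\Delta$ is self--adjoint, this says that $T_af\in\Dom\Delta$ and
$[\Delta,T_a]f=T_aR_af$.

\noindent $\diamond$

\begin{thm}\label{main}
For every Schottky group of rank $g\geq2$, whatever the Hausdorff
dimension of its limit set, $(\cO_A,\cH,D)$ is a spectral triple. Each
element of $\cO_A^{alg}$ preserves $\Dom D$ and has bounded commutator
with $D$.
\end{thm}

\noindent{\bf Proof.} By Lemma \ref{energy} and \eqref{Dirac}, $D$ is
self--adjoint with compact resolvent. By the Leibniz rule, the bounded
operators $X$ on $\cL$ that preserve $\Dom\Delta$ and have $[\Delta,X]$
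bounded form an algebra. It contains the $P_a$ by Lemma \ref{energy}
and the $T_a$ by Proposition \ref{key}, so it contains the image of
$\cO_A^{alg}$. For such an $X$ we have
$[D,X\oplus X]=[\Delta,X]\oplus(-[\Delta,X])$.

\noindent $\diamond$

\begin{rem}{\em
The same conclusion holds for the other sign considered in
\cite[Remark 6.3]{CM}. Indeed, the operator $F$ that exchanges the two
copies of $\cL$ commutes with the diagonal action, so
$[F(\Delta\oplus\Delta),X\oplus X]=F([\Delta,X]\oplus[\Delta,X])$.}
\end{rem}

\section{Further remarks.}\label{further}

We close with three observations on what the argument gives.

\bigskip

\noindent{\it (i) The commutator modulo compact operators.} Let $p(v)$
be the projection onto a unit vector $v$. The equalities in
\eqref{onecyl} and \eqref{almost}, together with
$T_a^*P_aT_a=1-P_{a^{-1}}$, compute $R_a=T_a^*\Delta T_a-\Delta$
exactly:
$$ R_a=1-2P_{a^{-1}}+K_a,\qquad
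K_a=p(e_{a^{-1}})-p(T_a^*e_a)+\sum_{w\neq1,a^{-1}}
\left(p(e_w)-p(v_w)\right). $$
The terms with $|w|=n$ act on mutually orthogonal subspaces, so by
\eqref{close} their sum has norm at most $2LC\theta^n$. Thus $K_a$ is
compact. Moreover, the term indexed by $w$ has trace norm at most
$2L\diam\Lambda(w)$. The convergence of $\sum_w\diam\Lambda(w)$, for
which the hypothesis $\delta<1$ is used in \cite{CM}, therefore makes
$K_a$ trace class. This is much more than a spectral triple requires.

\bigskip

\noindent{\it (ii) Other measures.} The conformal geometry was used in
Proposition \ref{key} only through \eqref{close}. Let $\mu$ be any
quasi--invariant probability measure on the space of infinite reduced
words, and suppose that for each letter the square root $h$ of the
Radon--Nikodym derivative is bounded away from zero and satisfies
$$ \sum_{n\geq1}\ \max_{|w|=n}\ \sup_{x,y\in\Lambda(w)}|h(x)-h(y)|
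<\infty . $$
The proof then goes through, with the terms of this series in place of
$\theta^n$. In particular, one argument covers both the Archimedean
case and the locally constant derivatives that occur for Mumford curves
(\cf \cite[\S 2.2]{CMRV}).

\bigskip

\noindent{\it (iii) The local factor.} The determinant computation of
\cite[Proposition 6.8]{CM} depends only on multiplicities, so it applies
to all the triples of Theorem \ref{main}. For $n\geq0$ the vector
$\xi_{n,a}=\hat\Pi_n\chi_{a^{n+1}}$ is nonzero and supported in
$\Lambda(a)$. If ${\mathcal V}$ is the closed span of these vectors,
then $D$ has on $0\oplus{\mathcal V}$ the eigenvalues $-n$, each with
multiplicity $2g$. The Hurwitz zeta function
$\zeta(s,z)=\sum_{n\geq0}(s+n)^{-z}$ satisfies $\zeta(s,0)=\frac12-s$
and $\partial_z\zeta(s,0)=\log\Gamma(s)-\frac12\log2\pi$, where
$\Gamma(s)$ is Euler's function. Hence the inverse of the regularized
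determinant of $(s-D)/2\pi$ on $0\oplus{\mathcal V}$ is
$$ \exp\left(\frac{d}{dz}\,2g\,(2\pi)^z\zeta(s,z)\Big|_{z=0}\right)
=\left((2\pi)^{-s}\Gamma(s)\right)^{2g}. $$
This is the factor of $H^1$ at a complex place. On the fixed part of
the involution $\xi_{n,a}\mapsto(-1)^n\xi_{n,a^{-1}}$ the multiplicities
are $g$, and one obtains the factor
$\left((2\pi)^{-s}\Gamma(s)\right)^{g}$ of a real place.

\end{document}
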